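\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PResAll}{{\sc PartialResAll}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\title{A Simple Algorithm for Covering a Partial Set of Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the following covering problem on a timeline. There are $n$ jobs, each an interval of unit demand, and $m$ resources, each an interval with a capacity and a cost. We must select $k$ jobs and buy copies of resources, as cheaply as possible, so that the capacity meets the demand at all times. Chakaravarthy, Pal, Roy and Sabharwal obtained an $O(\log(n+m))$-approximation for this problem through a chain of reductions.

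We give a short, self-contained proof of their theorem. An exchange argument shows that, at twice the cost, the selected jobs active at any one time can be described by three intervals. A single dynamic program then chooses the jobs and the resources together. One further lemma shows that the same algorithm is in fact a $48$-approximation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider the problem of buying capacity for jobs whose running times are fixed in advance. Capacity, such as bandwidth, is sold in offers that are valid for limited periods, and an offer may be bought several times. If every job must be served, the demand at each time is known, and Bar-Noy et al.~\cite{BarNoy} give a $4$-approximation. Chakaravarthy, Pal, Roy and Sabharwal~\cite{CPRS} introduced the partial version, in which a service agreement requires only $k$ of the jobs to be served. The demand now depends on which jobs are selected, and there are exponentially many selections. We show that it suffices to keep track of polynomially many possibilities at each point in time.

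\subsection{Problem Definition}

Time consists of the {\em timeslots} $1,\dots,T$. The input has a set $\cJ$ of $n$ {\em jobs}, a set of $m$ {\em resources}, and an integer $1\le k\le n$. Each job or resource $x$ occupies an interval $I(x)=[s(x),e(x)]$ of timeslots, at which it is said to be {\em active}. A resource $i$ also has an integer capacity $w(i)\ge1$ and a cost $c(i)\ge0$.

For a set $J$ of jobs, let $J(t)$ consist of its members active at $t$, and let $P_J(t)=|J(t)|$. For a multiset $R$ of resources, let $P_R(t)$ be the total capacity of its members active at $t$, and let $c(R)$ be its total cost; both sums count copies. The multiset $R$ {\em covers} $J$ if $P_R(t)\ge P_J(t)$ for all $t$.

In the {\PResAll} problem, a pair $(R,J)$ is feasible if $R$ covers $J$ and $|J|\ge k$, and the goal is to minimize $c(R)$. We assume that a feasible pair exists and write $\opt$ for the minimum cost.

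\subsection{Related Work and Our Results}

The main theorem of~\cite{CPRS} is an $O(\log(n+m))$-approximation for {\PResAll}; it also appears in Pal's thesis~\cite{Pal}. We know of no other proof and of no better ratio.

Their proof splits the jobs into logarithmically many {\em mountain ranges}. Here a {\em mountain} is a set of jobs with a common timeslot, and a range consists of mountains that do not overlap. A single mountain is handled using the algorithm of~\cite{BarNoy}. A range is reduced, in two steps, to an auxiliary problem with long and short resources. That problem is approximated by a dynamic program, whose analysis uses two structural results of Chakaravarthy, Kumar, Roy and Sabharwal~\cite{CKRS}. Another dynamic program combines the ranges.

\begin{quote}
{\bf Our Main Result.}
The $O(\log(n+m))$ bound follows from one structural lemma and one dynamic program. The proof needs no auxiliary problem, no approximation subroutine and no result from the literature.
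\end{quote}

We also show that the same algorithm has ratio at most $48$. The proof of the main result does not use this refinement. The running time is polynomial, but its degree is considerably higher than in~\cite{CPRS}.

Several ingredients have precedents. Our Lemma~\ref{lem:mountain} is a version of the single-mountain lemma of~\cite[Section~3]{CPRS}, with the same factor $2$ and a shorter proof. Passing already purchased capacity down a recursion on time ranges is an idea from~\cite{CKRS,CPRS}. Nonner~\cite{Nonner}, in his work on densest subgraphs of interval graphs, makes a solution closed under containment and then cuts the line greedily. Li et al.~\cite{LTZC} and Alimi et al.~\cite{AMPR} use such closure for interval multicover. Those solutions are closed under taking larger intervals, and ours under taking smaller ones. The contribution here is to combine closure with the mountain lemma. This describes the whole set of selected jobs at once and makes the decomposition into ranges unnecessary.

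\section{Outline of the Main Algorithm}
\label{sec:overview}

This section derives the main result from two lemmas, which are proved in the next two sections.

\begin{theorem}
\label{thm:main}
{\PResAll} can be approximated in polynomial time within a factor of $4\ceil{\log_2(4n+2m+1)}=O(\log(n+m))$.
\end{theorem}

We first normalize the timeline. Cut it before every start-time and after every end-time, and contract each of the at most $2(n+m)+1$ parts to one timeslot. Then expand each timeslot $t$ into a block consisting of, in order, a private timeslot for each job starting at $t$, a middle timeslot, and a private timeslot for each job ending at $t$. Jobs now start and end at their private timeslots, while resources extend over whole blocks. On the block of $t$, the function $P_R$ keeps its old value, and the maximum of $P_J$ is its old value, attained in the middle. The feasible pairs are therefore unchanged. So we may assume that
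\begin{center}
$3\le T\le 4n+2m+1$, and no two jobs share a start-time or share an end-time.
\end{center}

The first lemma restricts the choice of jobs. A {\em window} is an interval of timeslots, possibly empty. For a family $\cW$ of windows, let $\cJ[\cW]$ be the set of {\em all} input jobs that are contained in some window of $\cW$. A set of jobs is {\em windowed} if it equals $\cJ[\cW]$ for a family $\cW$ in which each timeslot lies in at most three windows.

\begin{lemma}
\label{lem:windows}
If $R$ covers $k$ jobs, then the multiset obtained by doubling $R$ covers a windowed set of exactly $k$ jobs.
\end{lemma}

The second lemma is the algorithm. A {\em piece} of a resource $i$ is a nonempty subinterval of $I(i)$, with capacity $w(i)$ and cost $c(i)$. Cost and covering are defined for multisets of pieces just as for resources. Such a multiset is {\em laminar} if any two of its intervals are disjoint or nested.

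\begin{lemma}
\label{lem:dp}
There is a polynomial-time algorithm with the following guarantee. If some laminar multiset $Q$ of pieces covers a windowed set of exactly $k$ jobs, then the algorithm returns a feasible solution of cost at most $c(Q)$.
\end{lemma}

\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:windows}, some multiset $R$ of cost $2\,\opt$ covers a windowed set of $k$ jobs. Halve $[1,T]$ recursively to get a binary tree of intervals of depth $\ceil{\log_2T}$. The interval of a resource $i$ is partitioned by the maximal nodes that it contains. The parent of such a node contains $s(i)$ or $e(i)$, and has only one child inside $I(i)$. Hence there are at most two such nodes at each depth, and at most $2\ceil{\log_2T}$ in all.

Cut every member of $R$ into pieces in this way. The result is a laminar multiset that covers the same jobs and costs at most $4\ceil{\log_2T}\cdot\opt$. Now apply Lemma~\ref{lem:dp}. \qed

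\medskip
\noindent
{\bf Organization of the paper:}
Sections~\ref{sec:windows} and~\ref{sec:dp} prove Lemmas~\ref{lem:windows} and~\ref{lem:dp}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:constant} improves the ratio to a constant.

\section{Windowed Sets: Proof of Lemma~\ref{lem:windows}}
\label{sec:windows}

We begin with a single mountain. Its {\em span} is the union of the intervals of its jobs.

\begin{lemma}
\label{lem:mountain}
Let $M$ be a set of jobs, all active at a timeslot $p$. There is a window $W$ inside the span of $M$ such that the set $M'$ of all input jobs active at $p$ and contained in $W$ satisfies $|M'|=|M|$ and $P_{M'}\le2P_M$.
\end{lemma}

\begin{proof}
If $M$ is empty, take $W$ empty. Otherwise let $f=P_M$, with $f(0)=f(T+1)=0$. The function $f$ is nondecreasing up to $p$ and nonincreasing from $p$ on, so its minimum over any window is attained at an end of that window.

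Start with $W$ equal to the span of $M$, so that $M'\supseteq M$. While $|M'|>|M|$, delete from $W$ an end at which $f$ attains its minimum over $W$, and update $M'$. Start-times are distinct and so are end-times, so each deletion removes at most one job from $M'$. We therefore stop with $|M'|=|M|$, at a window $W=[a,b]$ containing $p$. Each timeslot outside $W$ either has $f=0$ or was deleted as a minimum over a larger window. Hence
\[
f(a-1)\le f(t)\quad\text{and}\quad f(b+1)\le f(t)\qquad\text{for all } t\in W.
\]
A job of $M\setminus M'$ is active at $p$ and is not contained in $W$, so it is active at $a-1$ or at $b+1$. Thus $|M'\setminus M|=|M\setminus M'|\le f(a-1)+f(b+1)$.

Let $t\in[a,p]$. The $f(a-1)$ jobs of $M$ active at $a-1$ are all active at $t$, and none of them is in $M'$. Therefore
\[
P_{M'}(t)\;\le\; f(t)-f(a-1)+|M'\setminus M|\;\le\; f(t)+f(b+1)\;\le\;2f(t).
\]
The case $t\in[p,b]$ is symmetric, and $P_{M'}$ vanishes outside $W$.
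\end{proof}

We now prove Lemma~\ref{lem:windows}. Among the sets of exactly $k$ jobs covered by $R$, let $J$ have the least total length. Then
\begin{equation}
\label{eq:closed}
\text{every input job strictly contained in a job of $J$ belongs to $J$,}
\end{equation}
since otherwise we could exchange the longer job for the shorter one.

Define timeslots $p_1<\dots<p_r$, called {\em cuts}, as follows. Put $p_1=1$. Given $p_u\le T$, let $p_{u+1}$ be the first integer after $p_u$ that lies outside the span of $J(p_u)$. Stop on reaching $p_{r+1}=T+1$. Let $G_u=[p_u+1,\,p_{u+1}-1]$ be the {\em gap} following $p_u$. The construction has two consequences.
\begin{itemize}
\item
No job of $J$ contains two consecutive cuts. So the mountains $M_u=J(p_u)$ are pairwise disjoint as sets of jobs, and the span of $M_u$ contains no cut other than $p_u$.
\item
If $G_u$ is nonempty, some job of $J$ contains both $p_u$ and all of $G_u$. By~\eqref{eq:closed}, every input job inside $G_u$ belongs to $J$.
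\end{itemize}
Consequently $J$ is the disjoint union of $M_1,\dots,M_r$ and the set $J_0$ of {\em all} input jobs that contain no cut.

Apply Lemma~\ref{lem:mountain} to each $M_u$ at $p_u$, obtaining a window $W_u$ and a set $M_u'$. Let $\cW$ consist of all the $G_u$ and all the $W_u$. A timeslot $t$ with $p_u\le t<p_{u+1}$ lies in no window of $\cW$ except possibly $G_u$, $W_u$ and $W_{u+1}$. So $J'=\cJ[\cW]$ is windowed.

A job containing no cut lies in a gap, and a job containing $p_u$ can lie in no window of $\cW$ except $W_u$. Hence $J'$ is the disjoint union of $J_0,M_1',\dots,M_r'$. Summing the conclusions of Lemma~\ref{lem:mountain} gives $|J'|=k$ and $P_{J'}\le2P_J\le2P_R$. \qed

\section{The Dynamic Program: Proof of Lemma~\ref{lem:dp}}
\label{sec:dp}

For $1\le t\le T+1$, let $\cF_t$ consist of the sets $\cJ[\cW](t)$, where $\cW$ ranges over the families of at most three windows. Then $|\cF_t|=O(T^6)$ and $\cF_{T+1}=\{\emptyset\}$. A job active at $t$ can only be contained in windows that contain $t$, so every windowed set $J$ satisfies $J(t)\in\cF_t$ for all $t$. We say that $X\in\cF_t$ and $Y\in\cF_{t+1}$ {\em agree} if each job active at both $t$ and $t+1$ belongs to both sets or to neither.

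The algorithm fills a table with an entry $D([a,b],X,Y,h,q)$ for each nonempty range $[a,b]\subseteq[1,T]$ and all $X\in\cF_a$, $Y\in\cF_{b+1}$, $0\le h\le n$ and $0\le q\le k$. The sets $X$ and $Y$ stand for the selected jobs active at $a$ and at $b+1$. The number $h$ is capacity already paid for throughout $[a,b]$, and $q$ counts the selected jobs that start in $[a,b]$. The entry is defined as the minimum of the following options, or $\infty$ if there are none.
\begin{itemize}
\item
{\it Stop:} the value $0$, provided that $a=b$, the sets $X$ and $Y$ agree, $|X|\le h$, and exactly $q$ jobs of $X$ start at $a$.
\item
{\it Split:} $D([a,t],X,Z,h,q')+D([t+1,b],Z,Y,h,q-q')$, for any $a\le t<b$, $Z\in\cF_{t+1}$ and $0\le q'\le q$.
\item
{\it Buy:} $c(i)+D([a,b],X,Y,\min\{n,h+w(i)\},q)$, for any resource $i$ with $I(i)\supseteq[a,b]$, provided that $h<n$.
\end{itemize}
We compute the entries by increasing length of $[a,b]$ and, for each range, by decreasing $h$. There are polynomially many entries and options. The algorithm takes the smallest entry of the form $D([1,T],X,\emptyset,0,k)$ and traces back the options that attain it.

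\medskip
\noindent
{\bf Feasibility.}
Tracing back a finite entry $D([a,b],X,Y,h,q)$ yields a multiset $R$ of resources, whose cost is the value of the entry, and sets $X_t\in\cF_t$ for $a\le t\le b+1$, with $X_a=X$ and $X_{b+1}=Y$, such that:
\begin{enumerate}
\item[(i)] $X_t$ and $X_{t+1}$ agree for all $t\in[a,b]$;
\item[(ii)] $|X_t|\le h+P_R(t)$ for all $t\in[a,b]$;
\item[(iii)] $\sum_{t=a}^{b}|\{j\in X_t: s(j)=t\}|=q$.
\end{enumerate}
This follows by induction. {\it Stop} checks the three conditions directly. {\it Split} joins two sequences at their common set $Z$ and adds the two multisets. {\it Buy} adds a copy of $i$, which supplies capacity $w(i)$ on all of $[a,b]$.

For the entry chosen by the algorithm, let $J=\bigcup_tX_t$. By (i), a job $j$ belongs to all or none of the sets $X_t$ with $t\in I(j)$, so $J(t)=X_t$. By (ii), $R$ covers $J$, and by (iii), $|J|=k$. The algorithm returns $(R,J)$.

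\medskip
\noindent
{\bf Cost.}
Let $Q$ be a laminar multiset of pieces covering a windowed set $J$ of $k$ jobs. The intervals of $Q$, together with $[1,T]$ and all single timeslots, form a tree under inclusion. Make this tree binary by repeatedly giving two adjacent siblings a new common parent.

For a node $v=[a,b]$, let $Q_v$ consist of the pieces contained in $v$, and let $q_v$ count the jobs of $J$ starting in $v$. Let $h_v$ be the smaller of $n$ and the total capacity of the pieces strictly containing $v$. We claim that
\[
D(v,\,J(a),\,J(b+1),\,h_v,\,q_v)\;\le\;c(Q_v).
\]
We argue from the leaves upward. Apply {\it Buy} once for each piece whose interval equals $v$, stopping early if the capacity parameter reaches $n$. This parameter is now the smaller of $n$ and the total capacity of the pieces containing $v$.

If $v$ is a leaf, this value is at least $|J(a)|$, because $Q$ covers $J$, and so {\it Stop} applies. Otherwise $v$ has children $v'=[a,t]$ and $v''=[t+1,b]$, and the value equals both $h_{v'}$ and $h_{v''}$. Apply {\it Split} with $Z=J(t+1)$ and $q'=q_{v'}$. By induction the remaining cost is at most $c(Q_{v'})+c(Q_{v''})$, so the total is at most $c(Q_v)$.

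At the root, the claim reads $D([1,T],J(1),\emptyset,0,k)\le c(Q)$. \qed

\section{A Constant Factor}
\label{sec:constant}

The logarithm in Theorem~\ref{thm:main} came only from cutting the resources along a fixed tree. The algorithm searches over all trees, so a better choice of pieces improves its analysis.

\begin{theorem}
\label{thm:constant}
The algorithm of Section~\ref{sec:dp} is a $48$-approximation for {\PResAll}.
\end{theorem}

The theorem follows at once from Lemmas~\ref{lem:windows} and~\ref{lem:dp} and the lemma below. That lemma is close to the results of~\cite{CKRS} on covers in which each timeslot is served by copies of a single resource. We give a direct proof, using the grouping by bottlenecks familiar from unsplittable flow (see, for example,~\cite{BSW}).

\begin{lemma}
\label{lem:laminar}
For every multiset $R$ of resources, there is a laminar multiset $Q$ of pieces with $P_Q\ge P_R$ and $c(Q)\le24\,c(R)$.
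\end{lemma}

We use a standard consequence of the total unimodularity of interval matrices~\cite[Chapter~19]{Schrijver}. Suppose that finitely many intervals have prices $\pi_i\ge0$ and weights $x_i\ge0$, and that every point of a finite set $S$ lies in intervals of total weight at least $1$. Then some subfamily of total price at most $\sum_ix_i\pi_i$ has a union containing $S$.

\begin{proof}[Proof of Lemma~\ref{lem:laminar}]
Treat the copies in $R$ as distinct resources. Let $g=P_R$, and define the {\em bottleneck} of $i\in R$ as $\beta(i)=\min_{t\in I(i)}g(t)$; note that $\beta(i)\ge w(i)$. For $H=2,4,8,\dots$, put
\[
S_H=\{t: H/2\le g(t)<H\},\qquad R_H=\{i\in R: H/8\le\beta(i)<H\}.
\]
Each resource belongs to at most three of the sets $R_H$.

Let $t\in S_H$. A resource of $R\setminus R_H$ that is active at $t$ has bottleneck below $H/8$. It is therefore active at the nearest timeslot with $g<H/8$ to the left of $t$, or at the nearest one to the right. Such resources have total capacity below $H/4$, so $R_H$ supplies capacity at least $H/4$ at $t$.

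Give each $i\in R_H$ the weight $x_i=4w(i)/H$ and the price $\pi_i=\ceil{H/w(i)}\,c(i)$. Since $w(i)<H$, we have $x_i\pi_i\le8c(i)$. By the fact above, some $C_H\subseteq R_H$ of total price at most $8c(R_H)$ has a member active at every timeslot of $S_H$. Call each pair $(i,H)$ with $i\in C_H$ a {\em rectangle}, with interval $I(i)$ and height $H$. The rectangles have total price at most $24c(R)$.

List the rectangles by decreasing height, breaking ties arbitrarily. Assign each timeslot $t$ with $g(t)>0$ to the first rectangle whose interval contains it. That rectangle has height greater than $g(t)$. For each rectangle $(i,H)$ that receives a timeslot, take the smallest interval containing all its timeslots, and put $\ceil{H/w(i)}$ copies of this piece of $i$ into $Q$. Then $P_Q\ge g$ and $c(Q)\le24c(R)$.

Finally, consider the pieces of two different rectangles. The endpoints of the later piece were not assigned to the earlier rectangle or to any before it, so they lie outside the earlier piece. The earlier piece is thus contained in the later one or disjoint from it, and $Q$ is laminar.
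\end{proof}

\end{document}
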